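\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\te}{\tilde{e}}
\newcommand{\tf}{\tilde{f}}

\begin{document}

\title[Positive answers to Kostant's problem]
{Kostant's problem has only exponentially many positive left cells}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The symmetric group $S_n$ has roughly $\sqrt{n!}$ left cells. We prove that
the number of left cells for whose simple highest weight
$\mathfrak{sl}_n$-modules Kostant's problem has a positive answer is
$\gamma^{n+o(n)}$, where $\gamma\geq 2$ is a finite constant. The proof starts
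from a new criterion, valid also in singular blocks, which identifies
Kostant's problem with a double centralizer property for simple modules over
the degenerate affine Hecke algebra. From it we derive strong combinatorial
restrictions on Young tableaux. These also give a complete answer for all
rectangular shapes.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $\g$ be a complex reductive Lie algebra and $M$ a $\g$-module. The linear
endomorphisms of $M$ on which the adjoint action of $\g$ is locally finite form
an algebra $\mathcal{L}(M,M)$, which contains the image of the enveloping
algebra $U(\g)$. Kostant's problem, see \cite{Jo}, asks:
\medskip

\noindent
{\em Is the map $U(\g)\to\mathcal{L}(M,M)$ surjective?}
\medskip

\noindent
If it is, we call $M$ {\em Kostant positive}.

The most studied case is that of the simple modules $L(w)$, $w\in S_n$, in the
principal block of category $\mathcal{O}$ for $\mathfrak{sl}_n$. Here the answer
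depends only on the left cell of $w$, that is, on the annihilator of $L(w)$, see
\cite[Theorem~61]{MS1}. Gabber and Joseph \cite[Theorem~4.4]{GJ} found
$2^{n-1}$ positive left cells, and the first negative one appeared in
\cite{MS2}. K{\aa}hrstr{\"o}m and Mazorchuk \cite{KM} gave a general
module-theoretic criterion and settled $n\leq 5$. The answer is now known for
$n\leq 7$, for fully commutative elements and for two further families of
shapes, see \cite{KMM,CM2,MMM,CM4} together with the correction \cite{KoM}.

For general $n$, even the size of the positive set has been unknown. Let $k_n$
be the number of positive left cells (equivalently, of positive involutions) and
$p_n$ the number of positive elements of $S_n$. The number $i_n$ of all left
cells is $\sqrt{n!}\,e^{O(\sqrt n)}$. Creedon and Mazorchuk \cite{CM1} proved
that $k_n/i_n$ and $p_n/n!$ tend to zero, as conjectured in \cite{MMM}. Their
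method excludes one consecutive pattern and gains at most an exponential factor.
So $k_n$ could still lie anywhere between $2^{n-1}$ and $(n!)^{1/2-o(1)}$. Our
main result determines the order of growth.

\begin{theorem}\label{main}
There are real constants $\gamma\geq 2$ and $C>0$ such that, for all $n\geq 1$,
\begin{displaymath}
\gamma^n e^{-Cn^{0.99}}\leq k_n\leq \gamma^n
\qquad\text{and}\qquad
\sqrt{n!}\leq p_n\leq \gamma^n\sqrt{n!}.
\end{displaymath}
\end{theorem}

Although the theorem concerns the regular block, the proof takes place in
singular blocks. We show that Kostant's problem for the simple module attached
to a semistandard tableau is equivalent to a double centralizer property for a
simple module over the degenerate affine Hecke algebra
(Theorem~\ref{criterion}). We then view the columns of a growing tableau as
moving particles and show that, in the positive case, their motion is very rigid
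(Theorem~\ref{motion}). It follows that two positive tableaux can be joined into
a positive one in only subexponentially many ways.

We do not obtain a list of all positive cells, and we do not know the value of
$\gamma$. The result of \cite{KMM} in whose proof a gap was reported in
\cite{KoM} is not used.

Section~\ref{s2} fixes notation and recalls what we need.
Section~\ref{s3} contains the three theorems and their proofs. In
Section~\ref{s4} we apply Theorem~\ref{motion} to particular shapes.

\section{Notation and preliminaries}\label{s2}

Kostant's problem for a simple module does not change on passing from
$\mathfrak{sl}_n$ to $\mathfrak{gl}_n$, so we take $\g=\mathfrak{gl}_n$, with
natural module $V$. For a word $a\in\mathbb{Z}^n$, let $\Delta(a)$ and $L(a)$ be
the Verma module and the simple module of highest weight
$(a_1,a_2+1,\dots,a_n+n-1)$. The block of $L(a)$ is determined by the content
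of $a$. If $a$ is weakly decreasing, then $\Delta(a)$ is projective in
$\mathcal{O}$.

Let $H_k$ be the degenerate affine Hecke algebra, generated by $S_k$ and
commuting elements $x_1,\dots,x_k$. Put $F={}_-\otimes V$ and
$E={}_-\otimes V^*$. The algebra $H_k$ acts on $F^k$ by natural transformations
\cite{AS}, and on $E^k$ by adjunction. Generalized eigenspaces of $x_1$ give
decompositions $F=\bigoplus_i F_i$ and $E=\bigoplus_i E_i$ into biadjoint
projective functors. If the class of $\Delta(a)$ is identified with
$v_{a_1}\otimes\dots\otimes v_{a_n}$, they act on the Grothendieck group as the
Chevalley generators $v_i\mapsto v_{i+1}$ and $v_{i+1}\mapsto v_i$, see
\cite[7.4]{CR}. We put $E_+=\bigoplus_{i\geq1}E_i$, and write $E_{\mathbf{i}}$
and $F_{\mathbf{j}}$ for compositions of the $E_i$, respectively the $F_j$, with
positive indices.

Let $\te_i$ and $\tf_i$ be the usual crystal operators on words, for which a
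letter $i+1$ is bracketed with a later letter $i$. The module $E_iL(a)$ is zero
if $\te_ia=0$, and otherwise has simple top and socle $L(\te_ia)$, see
\cite[Section~4.4]{BK1}. If $m$ is maximal with $\te_i^ma\neq0$, we write
$\te_i^{\max}a=\te_i^ma$. Then $E_i^mL(a)$ is a direct sum of copies of
$L(\te_i^{\max}a)$, see \cite[Lemma~5.13]{CR}. The same holds for $F_i$ and
$\tf_i$.

A {\em tableau} is a semistandard tableau with positive entries. We identify it
with its row word, read from the bottom row to the top. We call $T$
{\em positive} if $L(T)$ is Kostant positive. Let $T^\lambda$ be the tableau of
shape $\lambda$ whose row $r$ is filled with $r$'s. For permutations $a$ of
$1,\dots,n$, the annihilators of the $L(a)$ are classified by the insertion
tableau of $a$, see \cite[Kapitel~5]{Ja}. Hence $k_n$ is the number of positive
standard tableaux with $n$ boxes. The trivial module corresponds to a single
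column, so our tableaux are the transposes of those in \cite{KM}.

Let $T_{[p,q]}$ be obtained from $T$ by keeping the entries in $[p,q]$,
rectifying by jeu de taquin, and subtracting $p-1$ from all entries. Up to this
shift, the operation commutes with $\te_i$ and $\tf_i$ for $p\leq i<q$, see
\cite{vL}. Suppose that the entries of $T$ lie in $[1,N]$, where $N\geq2$, and
let
\begin{equation}\label{shapes}
\lambda,\ \alpha,\ \beta,\ \mu\quad\text{be the shapes of}\quad
T,\ T_{[1,N-1]},\ T_{[2,N]},\ T_{[2,N-1]}.
\end{equation}
The description of jeu de taquin by Bender--Knuth involutions \cite{BeK} gives,
with $\mu_0=\infty$,
\begin{equation}\label{toggle}
\alpha_r+\beta_r=\min(\mu_{r-1},\lambda_r)+\max(\mu_r,\lambda_{r+1}),
\qquad r\geq1.
\end{equation}

All $H_d$-modules are finite dimensional. Their {\em weights} are the sequences
of generalized eigenvalues of $(x_1,\dots,x_d)$, and $\circ$ denotes the
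induction product. Symmetric polynomials in the $x_j$ are central. For
$w\in S_d$, the element $wx_j-x_{w(j)}w$ is a linear combination of permutations
below $w$ in the Bruhat order. We use the Mackey theorem, the shuffle lemma and
the following facts, all from \cite{Kl}.

\begin{enumerate}[(H1)]
\item Simple modules are self-dual with respect to the anti-involution fixing
the $x_j$ and the simple reflections. We also use this anti-involution to turn
right modules into left ones.
\item For simple $D$, the generalized $i$-eigenspace of $x_d$ is zero or has
simple socle $\te_iD$ over $H_{d-1}$. The module $D\circ(i)$ has simple top
$\tf_iD$, and $\tf_iD\cong D'$ if and only if $\te_iD'\cong D$
\cite[Chapter~5]{Kl}.
\item If a module has a weight beginning with $s$ entries equal to $r$, then
$x_1$ has a Jordan block of size at least $s$ with eigenvalue $r$ on it
\cite[Section~4.3]{Kl}.
\item Let $j=1$ or $j=N-1$. A simple module whose weights have entries in
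$[1,N-1]$ and all end with $j$ is determined by the multiset of entries of a
weight.
\end{enumerate}
To obtain (H4), twist by the automorphism reversing the order of the $x_i$. The
modules in question become modules over a cyclotomic quotient $(x_1-j)^k=0$. By
\cite[Theorem~9.5.1]{Kl}, they are counted by a weight multiplicity in the
$\mathfrak{sl}_N$-module $S^k\mathbb{C}^N$ or its dual, which is at most one.

\section{The main results}\label{s3}

\subsection{A criterion in terms of Hecke algebras}\label{s3.1}

Let $T$ be a tableau of shape $\lambda$ and content $(c_1,c_2,\dots)$. Put
$n_r(T)=\sum_{i\leq r}(\lambda_i-c_i)$ and $d=\sum_r n_r(T)$. Following Arakawa
and Suzuki \cite{AS}, consider the $H_d$-module
\begin{displaymath}
D(T)=\Hom_{\g}\big(F^d\Delta(T^\lambda),L(T)\big).
\end{displaymath}
Each of its weights has exactly $n_r(T)$ entries equal to $r$.

\begin{theorem}\label{criterion}
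The module $D(T)$ is simple, and the following conditions are equivalent:
\begin{enumerate}[(a)]
\item $T$ is positive.
\item For $0\leq k\leq d$ and the subalgebra $H_{d-k}\otimes H_k\subset H_d$,
the map $H_k\to\End_{H_{d-k}}(D(T))$ is surjective.
\end{enumerate}
\end{theorem}

The idea is to express Kostant's problem through the modules $E_+^kL(T)$, and
then to show that the Arakawa--Suzuki functor is fully faithful on them. The
second step is in the spirit of the higher level Schur--Weyl duality of
\cite{BK2}.

\begin{lemma}\label{natural}
\begin{enumerate}[(i)]
\item If $M\in\mathcal{O}$ has a central character and is Kostant positive, then
all endomorphisms of $F^kM$ and of $E^kM$ are given by elements of $H_k$.
\item Let $G$ be one of $F$, $E$, $E_+$. If, for every $k$, all endomorphisms of
$G^kL(T)$ are given by elements of $H_k$, then $T$ is positive.
\end{enumerate}
\end{lemma}

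\begin{proof}
For finite dimensional $W$ and $W'$, the homomorphisms
$M\otimes W\to M\otimes W'$ are the invariants in
$\mathcal{L}(M,M)\otimes\Hom_{\mathbb{C}}(W,W')$. Those coming from invariants in
$U(\g)\otimes\Hom_{\mathbb{C}}(W,W')$ are exactly the {\em natural} ones, that
is, the evaluations of natural transformations of projective functors. So, if
$M$ is Kostant positive, all homomorphisms between translates of $M$ are natural.
Conversely, $M$ is Kostant positive if all homomorphisms $\theta M\to M$ are
natural, where $\theta$ runs through the indecomposable projective endofunctors
of its block. This reformulation also appears in \cite[Subsection~2.6]{CM3}.

By the first fundamental theorem of invariant theory, the algebra
$(S(\g)\otimes\End\,V^{\otimes k})^{\g}$ is generated by $S(\g)^{\g}$, by $S_k$
and by the maps $X\mapsto 1\otimes\dots\otimes X\otimes\dots\otimes1$. The latter
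are the symbols of the $x_j$. Hence $(U(\g)\otimes\End\,V^{\otimes k})^{\g}$ is
generated by the centre of $U(\g)$ and the image of $H_k$. This proves (i) for
$F^k$, and by adjunction for $E^k$.

For (ii), let $G=E$ or $E_+$. By adjunction, all homomorphisms
$F_{\mathbf{j}}E_{\mathbf{i}}L(T)\to L(T)$ are natural. By \cite[Section~3]{BG},
the indecomposable projective functors act on the Grothendieck group by linearly
independent operators commuting with $S_n$. By Schur--Weyl duality, every
$S_n$-endomorphism of the Grothendieck group of our block is a linear combination
of the operators $F_{\mathbf{j}}E_{\mathbf{i}}$. Therefore each $\theta$ is a
summand of some $F_{\mathbf{j}}E_{\mathbf{i}}$, and $T$ is positive. For $G=F$,
use the products $E_{\mathbf{i}}F_{\mathbf{j}}$ instead.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{criterion}]
The module $\Delta=\Delta(T^\lambda)$ is projective, and it is Kostant positive by
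\cite[Corollary~6.4]{Jo}. So $H_m$ surjects onto $\End_{\g}(F^m\Delta)$, and
$\Phi_m=\Hom_{\g}(F^m\Delta,{}_-)$ is a Serre quotient functor onto the module
category of a quotient of $H_m$. It sends simple modules to simple modules or
zero. It is fully faithful on modules none of whose simple submodules or simple
quotients it annihilates. As $T$ is obtained from $T^\lambda$ by $d$ operators
$\tf_i$, the module $L(T)$ is a quotient of some $F_{\mathbf{j}}L(T^\lambda)$.
Hence $D(T)$ is non-zero and simple.

The module $L(T^\lambda)$ is killed by $E_+$, so its class is a highest weight
vector. Thus a composition of functors $E_i,F_i$, $i\geq1$, kills $L(T^\lambda)$
unless the resulting content is at most $\lambda$ in the dominance order. By
exactness, this property passes to $L(T)$ and to all subquotients of
$M=E_+^kL(T)$. In particular, $M=0$ for $k>d$.

Let $k\leq d$ and let $S$ be a simple submodule of $M$. By adjunction, $L(T)$ is
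a quotient of some $F_{\mathbf{j}}S$, so $L(T^\lambda)$ occurs in some
$E_{\mathbf{i}}F_{\mathbf{j}}S$. In the Grothendieck group, rewrite this as a
linear combination of classes $[F_{\mathbf{j}'}E_{\mathbf{i}'}S]$. If
$\mathbf{j}'$ is non-empty, then $E_{\mathbf{i}'}S$ has content greater than
$\lambda$ and vanishes. So $L(T^\lambda)$ occurs in some $E_{\mathbf{i}'}S$, that
is, $\Phi_{d-k}S\neq0$. Since $M$ is self-dual, the same holds for its simple
quotients.

By adjunction $\Phi_{d-k}M=D(T)$, and we obtain
$\End_{\g}(M)=\End_{H_{d-k}}(D(T))$, compatibly with the actions of $H_k$. Now
apply Lemma~\ref{natural}.
\end{proof}

\begin{remark}
By \cite{Su}, the module $D(T)$ corresponds to the multisegment which has one
segment $[r,e-1]$ for each entry $e>r$ in row $r$ of $T$. So the answer to
Kostant's problem depends only on this multisegment. We will not need this.
\end{remark}

\subsection{Operations which preserve the positive answer}\label{s3.2}

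\begin{lemma}\label{max}
If $T$ is positive, then so are $\te_i^{\max}T$ and $\tf_i^{\max}T$, for all
$i\geq1$.
\end{lemma}

\begin{proof}
Write $T'=\tf_i^{\max}T=\tf_i^mT$ and $F_i^mL(T)=L(T')\otimes K$, where $K$ is a
multiplicity space. Let $\pi$ be the projection of $F^{m+k}L(T)$ onto
$F^kF_i^mL(T)$. On the image of $\pi$, the operators $x_j-i$, $j\leq m$, are
nilpotent, while $x_{m+1}-i$ is invertible.

Let $w\neq1$ be the shortest element of a double coset of $S_m\times S_k$. Then
$j=w(m+1)\leq m$. For large $s$ we get
\begin{displaymath}
\pi w\pi\,(x_{m+1}-i)^s\equiv(x_j-i)^s\,\pi w\pi=0
\end{displaymath}
modulo the terms belonging to smaller double cosets. By induction on the length
of $w$, the space $\pi H_{m+k}\pi$ acts as $H_m\otimes H_k$.

Let $\varphi$ be an endomorphism of $F^kL(T')$. By Lemma~\ref{natural}(i), the map
$\varphi\otimes1_K$ comes from $\pi H_{m+k}\pi$, and hence from
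$H_k\otimes\End\,K$. So $\varphi$ comes from $H_k$, and
Lemma~\ref{natural}(ii) applies. For $\te_i^{\max}$, replace $F$ by $E$ and
reverse the order of the $x_j$.
\end{proof}

For an interval $J$ of indices, let $T^J$ be the highest element of the
$J$-crystal component of $T$. It is reached by operators $\te_i^{\max}$, so it
is positive if $T$ is. Let $d_J=\sum_r n_r(T^J)$. Denote by $\pi_J$ the
projection onto the sum of the weight spaces in which all entries after the first
$d_J$ lie in $J$.

For standard tableaux, part (ii) of the next lemma is the theorem of Creedon and
Mazorchuk on consecutive patterns \cite[Theorem~A]{CM3}.

\begin{lemma}\label{levi}
Let $J=[p,q-1]$, and let $D'$ be the module $D(T_{[p,q]})$ with all $x_j$ shifted
by $p-1$.
\begin{enumerate}[(i)]
\item We have $\pi_JD(T)\cong D(T^J)\boxtimes D'$.
\item If $T$ is positive, then so is $T_{[p,q]}$.
\end{enumerate}
\end{lemma}

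\begin{proof}
Put $D_0=D(T^J)$ and $\pi=\pi_J$. The generalized $i$-eigenspace of $x_d$ on
$D(T)$ is $\Phi_{d-1}E_iL(T)$. So, by (H2), the map $T\mapsto D(T)$ commutes with
the crystal operators whenever they are defined on tableaux. In particular, no
weight of $D_0$ ends in $J$. Moreover, one and the same sequence of operators
$\tf_j$, $j\in J$, takes $D_0$ to $D(T)$ and the trivial $H_0$-module to $D'$.

If the weights of a module $Y$ have entries in $J$, then
$\pi(D_0\circ Y)=D_0\boxtimes Y$ by the shuffle lemma. Suppose that $D$ and $Y$
are simple and $\pi D=D_0\boxtimes Y$. For $j\in J$, the module $\tf_jD$ is a
quotient of $D_0\circ Y\circ(j)$. Hence $\pi\tf_jD=D_0\boxtimes Y'$ for a non-zero
quotient $Y'$ of $Y\circ(j)$. If $Y''\subset Y'$ is simple, then $\tf_jD$ is also
a quotient of $D_0\circ Y''$, which forces $Y'=Y''$. Thus $Y'=\tf_jY$, and (i)
follows by induction.

For (ii), let $k\leq d'=d-d_J$ and let $Y$ be the restriction of $D'$ to
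$H_{d'-k}$. Let $M$ be the $H_{d-k}$-summand of $D(T)$ in which the last $k$
entries of the weights lie in $J$. By the Mackey theorem, the corresponding
summand of $D_0\circ D'$ is $D_0\circ Y$. So $M$ is a quotient of $D_0\circ Y$,
generated by $\pi M=D_0\boxtimes Y$. By (H1), no non-zero submodule of $M$ is
killed by $\pi$. Therefore $M$ is the quotient of $D_0\circ Y$ by its largest
submodule killed by $\pi$.

Consequently, every endomorphism $\varphi$ of $Y$ induces an endomorphism of $M$.
Extend it by zero to $D(T)$. By Theorem~\ref{criterion}, it is given by some
$h\in H_k$. Restricting to $\pi D(T)$, we see that $h$ acts on $D'$ as $\varphi$.
Now apply Theorem~\ref{criterion} to $T_{[p,q]}$.
\end{proof}

\subsection{An obstruction to the positive answer}\label{s3.3}

\begin{proposition}\label{obstruction}
Let $T$ be positive. In the notation \eqref{shapes}, there is no $r\geq2$ such
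that both $\lambda_r>\mu_{r-1}$ and $\mu_r>\lambda_{r+1}$.
\end{proposition}

\begin{proof}
Assume that such an $r$ exists. Then $r\leq N-2$. Replacing $T$ by
$T^{[2,N-2]}$ changes none of the four shapes and preserves positivity. So we may
assume that every weight of $D=D(T)$ ends with $1$ or $N-1$.

Put $J_1=[2,N-1]$ and $J_2=[1,N-2]$. For $i=1,2$, write $T_i=T^{J_i}$,
$D_i=D(T_i)$, $d_i=d_{J_i}$ and $\pi_i=\pi_{J_i}$. The contents of $T$, $T_1$ and
$T_2$ are
\begin{displaymath}
(c_1,\mu_1,\dots,\mu_{N-2},c_N),\quad(c_1,\beta_1,\dots,\beta_{N-1}),\quad
(\alpha_1,\dots,\alpha_{N-1},c_N).
\end{displaymath}
The central element $\prod_j(u-x_j)$ acts on $D$, $D_1$, $D_2$ as polynomials
$\chi,\chi_1,\chi_2\in\mathbb{C}[u]$. Put $\xi=\chi_1\chi_2/\chi$. Summing
\eqref{toggle}, we find that the order of $\xi$ at $j\in[1,N-1]$ is
\begin{displaymath}
n_j(T_1)+n_j(T_2)-n_j(T)=\min(\mu_{j-1},\lambda_j)-\alpha_j\geq0.
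\end{displaymath}
So $\xi$ is a polynomial. Its order at $r$ is
$c=\mu_{r-1}-\alpha_r=\beta_r-\mu_r$.

Consider the induction product of $\beta_j-\lambda_{j+1}$ copies of the
one-dimensional module of weight $(j,j-1,\dots,1)$, for all $j<N$. By (H4), all
its composition factors are isomorphic to $D_1$. Hence $D_1$ has a weight
beginning with $\beta_r-\lambda_{r+1}>c$ entries $r$. Using $\lambda_j-\alpha_j$
copies of the weight $(j,j+1,\dots,N-1)$, we see in the same way that $D_2$ has a
weight beginning with $\lambda_r-\alpha_r>c$ entries $r$.

By (H3) and Lemma~\ref{levi}(i), both $\pi_1D$ and $\pi_2D$ contain a Jordan block
of $x_1$ with eigenvalue $r$ and size greater than $c$. A map of maximal rank
between these blocks gives an endomorphism $\varphi=\pi_2\varphi\pi_1$ of the
$\mathbb{C}[x_1]$-module $D$ such that $\xi(x_1)\varphi\neq0$. By
Theorem~\ref{criterion} for $k=d-1$, it is given by an element $h$ of the
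subalgebra generated by $x_2,\dots,x_d$ and the permutations fixing $1$. We obtain
a contradiction by proving
\begin{equation}\label{vanish}
\xi(x_1)\,\pi_2h\pi_1=0\quad\text{for all such $h$.}
\end{equation}

Let $G_i$ be the group of permutations fixing $1$ and preserving $[2,d_i]$. Both
$G_i$ and the polynomials commute with $\pi_i$ and $x_1$. So we may assume that
$h=w$ is the shortest element of $G_2wG_1$. If $w$ sends some index greater than
$d_1$ to an index greater than $d_2$, then $w(d)=d$ and $w$ commutes with $x_d$.
The eigenvalue of $x_d$ is $N-1$ on $\pi_1D$ and $1$ on $\pi_2D$, so
$\pi_2w\pi_1=0$.

At most one $w$ remains. It fixes $1,\dots,a$, where $a=d_1+d_2-d\geq1$, and maps
$[a+1,d_1]$ onto $[d_2+1,d]$. Put $\psi=\pi_2w\pi_1$. Shorter permutations lie in
the double cosets already treated, so $\psi x_j=x_{w(j)}\psi$ for all $j$.
Therefore
\begin{displaymath}
\chi_1(u)\,\psi=\psi\prod_{j\leq d_1}(u-x_j)=
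\frac{\chi(u)}{\chi_2(u)}\prod_{j\leq a}(u-x_j)\,\psi.
\end{displaymath}
Thus $\xi(u)\psi=\prod_{j\leq a}(u-x_j)\psi$. Substituting $u=x_1$ gives
\eqref{vanish}.
\end{proof}

\subsection{Positive tableaux as systems of particles}\label{s3.4}

A {\em process} is a finite sequence of partitions
$\lambda^0\subset\lambda^1\subset\cdots$ in which each $\lambda^t/\lambda^{t-1}$ is
a horizontal strip, possibly empty. It is {\em admissible} if there are a positive
tableau $T$ and $l\geq0$ such that $\lambda^t$ is the shape of $T_{[1,l+t]}$ for
all $t$. Deleting initial or final terms preserves admissibility.

We regard the column lengths of $\lambda^t$ as the positions of finitely many
{\em particles} at time $t$, allowing position $0$. The particles at position $r$
form {\em pile $r$}. At time $0$, each pile is stacked in any order. In step $t$,
which leads from time $t-1$ to time $t$, the top $\lambda^t_r-\lambda^{t-1}_r$
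particles of pile $r-1$ are lifted off, simultaneously for all $r\geq1$. They are
then placed, in the same order, on top of what is left of pile $r$. We write
$P(t)$ for the position of a particle $P$ at time $t$.

Fix times $1\leq t<\tau$. A {\em stopper} at time $t$ is a particle which moves in
step $t$ but not in step $t+1$. A {\em starter} is one which moves in step $t+1$
but not in step $t$. If $u_r$ particles enter pile $r$ in step $t$ and $v_r$ leave
it in step $t+1$, then this pile has $(u_r-v_r)_+$ stoppers and $(v_r-u_r)_+$
starters. Here $z_+=\max(z,0)$.

List the stoppers and starters by increasing position at time $t$, and within a
pile by decreasing position at time $\tau$, breaking ties arbitrarily. Read
stoppers as opening brackets and starters as closing brackets. A matched pair
$(Q,P)$ is called a {\em jump} at time $t$ with {\em horizon} $\tau$. Its
{\em length} is $P(t)-Q(t)\geq1$. The word of brackets itself does not depend on
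$\tau$.

\begin{theorem}\label{motion}
Every admissible process has the following properties.
\begin{enumerate}[(i)]
\item If $Q(s)<P(s)$, then the sign of $Q(t)-P(t)$, with values in
$\{-1,0,1\}$, is weakly increasing for $t\geq s$.
\item If $(Q,P)$ is a jump at time $t$ with horizon $\tau$, then
\begin{displaymath}
P(\tau)-Q(\tau)>P(t)-Q(t).
\end{displaymath}
\end{enumerate}
\end{theorem}

In particular, a particle which has been overtaken never catches up again. We
will see that (i) is a translation of Proposition~\ref{obstruction}. To prove
(ii), we move the two particles closer together until (i) applies.

Fix $h\geq1$. Call a particle $A$ {\em high} if $A(0)\geq h$, and {\em low}
otherwise. Put $A'(t)=A(t)-1$ for high $A$, and $A'(t)=A(t)$ for low $A$.

\begin{lemma}\label{lower}
In an admissible process, the low particles of any pile always lie above the high
ones. The partitions with column lengths $A'(t)$ form an admissible process.
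\end{lemma}

\begin{proof}
We may assume that $\lambda^0_h>0$. Take $T$ and $l$ as in the definition of
admissibility. By Lemma~\ref{max}, we may assume that
$T_{[1,l]}=T^{\lambda^0}$. Now apply $\tf_{h-1}^{\max},\dots,\tf_1^{\max}$, in
this order, and call the result $T$ again. It is positive, and its entries greater
than $l$ have not moved. Each of these operators reflects an extremal weight.
Hence $T_{[1,l]}$ is the extremal tableau of content
$(\lambda^0_h,\lambda^0_1,\dots,\lambda^0_{h-1},\lambda^0_{h+1},\dots)$, and the
shape of $T_{[2,l]}$ is $\lambda^0$ with row $h$ deleted.

The shapes $\mu^t$ of $T_{[2,l+t]}$ form an admissible process, by
Lemma~\ref{levi}. We show by induction on $t$ that pile $r\geq1$ contains exactly
$\lambda^t_r-\mu^t_r$ high particles, and that they lie at its bottom. This
implies that $\mu^t$ has column lengths $A'(t)$, and so proves the lemma. For
$t=0$ the claim is clear.

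Put $(\lambda,\alpha,\beta,\mu)=(\lambda^{t+1},\lambda^t,\mu^{t+1},\mu^t)$. At time
$t$, pile $r$ has $\mu_r-\alpha_{r+1}$ low particles on top, and in the next step
$\lambda_{r+1}-\alpha_{r+1}$ particles leave it. So $(\lambda_{r+1}-\mu_r)_+$ high
particles leave, and $(\mu_r-\lambda_{r+1})_+$ low particles stay. By
\eqref{toggle}, the new number of high particles in pile $r$ is
\begin{displaymath}
\alpha_r-\mu_r-(\lambda_{r+1}-\mu_r)_++(\lambda_r-\mu_{r-1})_+=\lambda_r-\beta_r.
\end{displaymath}
Finally, Proposition~\ref{obstruction}, applied to $T_{[1,l+t+1]}$, says that no
high particle enters a pile in which a low particle stays.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{motion}(i)]
Start the process at time $s$ and apply Lemma~\ref{lower} with $h=P(s)$. Whenever
$Q$ and $P$ share a pile, $Q$ lies above $P$. So $P$ cannot leave such a pile
without $Q$, and cannot enter a pile in which $Q$ stays.
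\end{proof}

We call the process of Lemma~\ref{lower} the {\em lowered} process. Its own
particles, defined by the rule for piles, will be called {\em new}. Their
trajectories need not be the functions $A'$, although the multisets of positions
agree at all times, and so do the multisets of moves. The next lemma compares the
two sets of trajectories.

Fix $\tau\geq2$. Let $y_{r,j}$ be the $j$-th largest position at time $\tau$ among
the new particles which are in pile $r$ at time $2$.

\begin{lemma}\label{compare}
In an admissible process, list the particles with $A'(2)=r$ as $A_1,A_2,\dots$,
the low ones first, and those of each kind by decreasing $A(\tau)$. Then
$y_{r,j}\leq A_j'(\tau)$ if $A_j$ is high, and $y_{r,j}\geq A_j'(\tau)$ if $A_j$ is
low.
\end{lemma}

\begin{proof}
Let $A_j$ be high. We may assume that it is the first high particle in the list
with the given value at time $\tau$. Put $b(t)=\max_{i\geq j}A_i'(t)$ for
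$2\leq t\leq\tau$. Then $b(2)=r$, $b(\tau)=A_j'(\tau)$, and $b$ increases by $0$ or
$1$ in each step. A {\em crossing} is a move from $b(t)$ to $b(t)+1$ in a step with
$b(t+1)=b(t)$. We count the crossings of the lowered process in two ways.

First use the trajectories $B'$. Theorem~\ref{motion}(i) gives the following.
\begin{itemize}
\item If $B$ is low, then $B'(t)>b(t)$ means that $B(t)\geq A_i(t)$ for all
$i\geq j$. Once true, this stays true.
\item If $B$ is high and $B'(2)<r$, then $B'(t)>b(t)$, once true, stays true. The
same holds for a high $B=A_i$ with $i<j$, because $B'(\tau)>b(\tau)$.
\item If $B$ is high and $B'(2)>r$, then $B'(t)\leq b(t)$, once true, stays true.
For $B=A_i$ with $i\geq j$ it is always true.
\end{itemize}
Hence there are at most $k+j-1$ crossings, where $k$ is the number of $B$ with
$B'(2)<r$ and $B'(\tau)>b(\tau)$.

Now consider the new particles which are at positions less than $r$ at time $2$.
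Let $N_z(t)$ count those of them which are at positions at least $z$ at time $t$.
By Theorem~\ref{motion}(i) for the lowered process, no other particle leaves a pile
in which one of them stays. Therefore
\begin{displaymath}
N_z(t+1)=\min\big(N_{z-1}(t),\,N_z(t)+m\big),
\end{displaymath}
where $m$ is the number of moves into position $z$ in step $t+1$. The analogous
counts for the trajectories $B'$ with $B'(2)<r$ have the same values at time $2$
and satisfy this relation with $\leq$. By induction on $t$, at least $k$ of these
new particles end beyond $b(\tau)$. If $y_{r,j}>b(\tau)$, then at least $k+j$ new
particles make a crossing, a contradiction.

The argument used only Theorem~\ref{motion}(i) for the two processes. This
property survives if every position $z$ at time $t$ is replaced by $t-z$. That
substitution exchanges the roles of high and low particles and reverses the list,
so it gives the claim for low $A_j$.
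\end{proof}

\begin{proof}[Proof of Theorem~\ref{motion}(ii)]
We may assume that $t=1$. The particles in pile $r$ at time $2$ fall into four
groups, according to their positions at times $0,1,2$:
\begin{equation}\label{groups}
(r-2,r-1,r),\quad(r-1,r-1,r),\quad(r-1,r,r),\quad(r,r,r).
\end{equation}
By (i), positions at time $\tau$ weakly decrease from each group to any later
one. So, if this pile is ranked by decreasing position at time $\tau$, then
\begin{equation}\label{ranks}
\begin{array}{l}
\text{the $j$-th starter of pile $r-1$ has rank $u_{r-1}+j$, and}\\
\text{the $i$-th stopper of pile $r$ has rank $v_{r-1}+i$.}
\end{array}
\end{equation}

Let $Q$ be the $i$-th stopper of pile $q$ and $P$ the $j$-th starter of pile $p$.
We use induction on $p-q$, for all admissible processes at once. Lower the process
with $h=q$. Since pile $q$ has a stopper, all particles leaving it in step $2$ are
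low. Hence the numbers $u'_r$, $v'_r$ of the lowered process are given by
\begin{displaymath}
u'_r=u_r\ \ (r<q),\qquad u'_q=u_q+u_{q+1},\qquad u'_r=u_{r+1}\ \ (r>q),
\end{displaymath}
and by the same formulae for $v'$. The low particles in pile $q$ at time $2$ are
those of the first three groups in \eqref{groups}. So Lemma~\ref{compare} gives
\begin{equation}\label{Qbound}
y_{q,\,v_{q-1}+i}\geq Q(\tau).
\end{equation}

Suppose that $p-q>1$. At time $2$, all particles in piles $p$ and $p+1$ are high.
So Lemma~\ref{compare} gives $y_{p,\,u_p+j}\leq P(\tau)-1$. The new word of brackets
is obtained from the old one by deleting the pairs matched between piles $q$ and
$q+1$. Hence the $i$-th new stopper of pile $q$ is matched with the $j$-th new
starter of pile $p-1$. By \eqref{ranks} for the lowered process and by induction,
\begin{displaymath}
y_{p,\,u_p+j}-y_{q,\,v_{q-1}+i}>p-1-q.
\end{displaymath}
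Together with \eqref{Qbound}, this yields $P(\tau)-Q(\tau)>p-q$.

Suppose that $p=q+1$. Then $i+j-1=u_q-v_q$ and $j\leq v_p-u_p$. Exactly $v_q$ low
particles are in pile $p$ at time $2$, so Lemma~\ref{compare} gives
$y_{p,\,v_q+u_p+j}\leq P(\tau)-1$. Since $v_q+u_p+j\leq\min(u'_q,v'_q)$, the value
on the left is attained by a new particle with initial positions $(q-1,q,q+1)$.
Since $i>u'_q-v'_q$, the value on the left of \eqref{Qbound} is attained by a new
particle with initial positions $(q,q,q)$. The first of these has overtaken the
second. By (i), we get $P(\tau)-1>Q(\tau)$, as required.
\end{proof}

\subsection{Counting positive tableaux}\label{s3.5}

Call a process a {\em Littlewood--Richardson process} if, at each time $t\geq1$,
every starter is matched. This means that
$\sum_{i\leq r}v_i\leq\sum_{i\leq r}u_i$ for all $r$. Equivalently, filling each
$\lambda^t/\lambda^{t-1}$ with $t$'s gives a Littlewood--Richardson tableau.

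\begin{proposition}\label{count}
The number of admissible Littlewood--Richardson processes
$\lambda^0\subset\dots\subset\lambda^n$ with $|\lambda^n|=n$ is at most
$\exp(O(n^{0.98}\log n))$.
\end{proposition}

\begin{proof}
The sizes of the strips weakly decrease, so at most $n/t$ particles move in step
$t$. Put
\begin{displaymath}
t_0=\lceil n^{0.48}\rceil,\quad\tau=\lceil n^{0.52}\rceil,\quad
X=n^{0.54},\quad Y=n^{0.46},\quad K=\lceil X^{1/5}\rceil.
\end{displaymath}

{\em Step 1: the beginning and the end.}
There are $e^{O(\sqrt n)}$ partitions of size at most $n$. So
$\lambda^0,\dots,\lambda^{t_0}$ can be chosen in $\exp(O(n^{0.98}))$ ways. The steps
after time $\tau$ form a Littlewood--Richardson tableau of some content $\nu$ with
$\nu_1\leq n/\tau$. The Schur function $s_\nu$ occurs in a product of $\nu_1$
elementary symmetric functions. By Pieri's rule, the number of such tableaux is
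therefore at most the number of chains of $\nu_1$ vertical strips from
$\lambda^\tau$ to $\lambda^n$. Including the choice of $\lambda^\tau$, $\lambda^n$
and $\nu$, we again get $\exp(O(n^{0.98}))$ possibilities.

Call $(t,r)$, where $t_0\leq t<\tau$, a {\em turn} if pile $r$ has a stopper or a
starter at time $t$. The remaining steps are determined recursively by the list of
turns together with the numbers $v_r-u_r$. So it suffices to show that there are
$O(n^{0.98})$ turns. At most $n/X=Y$ particles ever reach position $X$. Hence the
turns with $r\leq Y$ or $r\geq X$ number $O(\tau Y)=O(n^{0.98})$. We show that there
are $O(X^{9/5})=O(n^{0.972})$ turns with $Y<r<X$.

{\em Step 2: tokens.}
At most $X$ particles satisfy $P(\tau)>Y$. Label them $1,2,\dots$ in order of
increasing $P(\tau)$. Define jumps with horizon $\tau$, listing labelled particles
within a pile by decreasing label.

Give a token to each particle moving in step $t_0$. There are at most $X$ tokens.
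A stopper hands its token to the starter matched with it, or discards it if it is
unmatched. Then the particles moving in any later step are exactly the holders of
tokens. The position of a token never decreases. By Theorem~\ref{motion}(ii), each
jump hands a token to a particle whose position at time $\tau$ is larger.

Call a jump {\em inner} if both of its ends lie strictly between $Y$ and $X$. Each
token is discarded at most once, and makes at most two jumps with exactly one end
in this range. So all but $O(X)$ of our turns are ends of inner jumps.

The {\em gain} of an inner jump $(Q,P)$ is the label of $P$ minus the label of $Q$.
It is positive. For each token, the lengths of its inner jumps add up to at most
$X$, and so do their gains. Hence at most $X^2/K$ inner jumps have length greater
than $K$, and at most $X^2/K^2$ have gain greater than $K^2$.

Call an inner jump {\em tight} if its length is at most $K$ and its two brackets
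are adjacent. Every inner jump of length at most $K$ is tight or encloses a tight
one. Its ends then lie within distance $K$ of the stopper of that tight jump. So
the number of our turns is
\begin{equation}\label{turns}
O\big(X+X^2/K+K(X^2/K^2+Z)\big),
\end{equation}
where $Z$ is the number of tight jumps of gain at most $K^2$.

{\em Step 3: repeated jumps of one pair.}
At most $XK^2$ pairs $(Q,P)$ contribute to $Z$. Fix such a pair, and let $t<t'$ be
consecutive times at which it forms a tight jump. Call $t$ {\em exceptional} for
this pair if the length at $t'$ is not greater than the length at $t$.

At time $t$, the particle $Q$ has the smallest label among the stoppers of its
pile, and $P$ has the largest label among the starters of its pile. Apply
Theorem~\ref{motion}(ii) to the same two brackets, but with horizon $t'$. If $t$ is
exceptional, it shows that one of the following holds:
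\begin{enumerate}[(a)]
\item some starter $R$ in the pile of $P$ has $R(t')>P(t')$;
\item some stopper $R$ in the pile of $Q$ has $R(t')<Q(t')$.
\end{enumerate}

In case (a), the difference $R-P$ is zero at time $t+1$, positive at time $t'$ and
non-positive at time $\tau$. By Theorem~\ref{motion}(i), it was zero at all times
before $t+1$. So $R$ belongs to the set $\mathcal{C}$ of particles whose
trajectories agree with that of $P$ up to time $t+1$. All members of $\mathcal{C}$
are starters in the pile of $P$, so $P$ has the largest label in $\mathcal{C}$.
Later exceptional times of the pair give different sets, because these do not
contain $R$.

Any two sets defined by a common initial trajectory are nested or disjoint. So
there are at most $2X$ such sets of labelled particles. Each determines $P$ and
leaves at most $K^2$ choices for $Q$. Case (b) is treated in the same way, with
the smallest label. Hence there are at most $4XK^2$ exceptional times, counted over
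all pairs.

Cut the sequence of tight jumps of each pair after every exceptional time. In
total we obtain at most $5XK^2$ pieces. In each piece the lengths strictly increase
and are at most $K$. Thus $Z\leq5XK^3$, and \eqref{turns} is $O(X^{9/5})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $n=a+b$ and let $T$ be a positive standard tableau with $n$ boxes. By
Lemma~\ref{levi}, the tableaux $T_{[1,a]}$ and $T_{[a+1,n]}$ are positive. So is
$T^J$, for $J=[a+1,n-1]$. The entries of $T^J$ greater than $a$ therefore define an
admissible Littlewood--Richardson process, which we pad with empty steps. (It
records the dual equivalence class \cite{Ha} of the skew part of $T$.)

These data determine $T$. Indeed, the process and $T_{[1,a]}$ give $T^J$, and
$T_{[a+1,n]}$ gives a sequence of crystal operators leading from $T^J$ back to $T$.
By Proposition~\ref{count}, there is a constant $C_0$ such that
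\begin{equation}\label{upper}
k_{a+b}\leq k_ak_b\exp\big(C_0(a+b)^{0.99}\big).
\end{equation}

For the opposite bound we use K{\aa}hrstr{\"o}m's theorem \cite[Theorem~1.1]{Ka}.
Let $W'\subset S_n$ be a parabolic subgroup, let $w'_0$ and $w_0$ be the longest
elements of $W'$ and $S_n$, and let $w\in W'$. The theorem states that
$L(ww'_0w_0)$ is Kostant positive if and only if the module $L(w)$ over the
semisimple Lie algebra with Weyl group $W'$ is. Take $W'=S_a\times S_b$, and note
that an outer tensor product of Kostant positive simple modules is Kostant
positive. Let $T'$ and $T''$ be positive standard tableaux with $a$ and $b$ boxes.
Then the insertion tableau $T$ of the concatenated word $T'(T''+a)$ is positive.
Since $T_{[1,a]}=T'$ and $T_{[a+1,n]}=T''$, we get $k_{a+b}\geq k_ak_b$.

By Fekete's lemma, $f(n)=(\log k_n)/n$ converges to its supremum, which we denote
by $\log\gamma$. By \eqref{upper}, we have $f(2n)\leq f(n)+C_0(2n)^{-0.01}$. Summing
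along the sequence $n,2n,4n,\dots$ gives
\begin{displaymath}
f(n)\leq\log\gamma\leq f(n)+Cn^{-0.01}
\end{displaymath}
for some constant $C$. So $\gamma$ is finite and the bounds for $k_n$ hold.

By \cite[Theorem~4.4]{GJ}, all modules $L(w'_0w_0)$ are Kostant positive. They give
$2^{n-1}$ different standard tableaux, among which every shape occurs. In
particular, $\gamma\geq2$. A left cell of shape $\lambda$ has $f^\lambda$ elements,
where $\sum_\lambda(f^\lambda)^2=n!$. Therefore
\begin{displaymath}
\sqrt{n!}\leq\sum_\lambda f^\lambda\leq p_n\leq k_n\sqrt{n!}\leq\gamma^n\sqrt{n!}.
\qedhere
\end{displaymath}
\end{proof}

\section{Applications}\label{s4}

\subsection{Kostant's problem for a given standard tableau}\label{s4.1}

A standard tableau $T$ with $n$ boxes defines a process starting from the empty
partition, in which one particle moves in each step. The entry $t$ lies in row $r$
if the particle moving in step $t$ arrives at position $r$. Theorem~\ref{motion}
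becomes a test which can be carried out by hand.

\begin{corollary}\label{test}
Kostant's problem has the negative answer for $L(T)$ in each of the following
cases.
\begin{enumerate}[(a)]
\item A particle is overtaken by another one and later draws level with it.
\item A particle $Q$ moves in step $t$, a particle $P$ with $P(t)>Q(t)$ moves in
step $t+1$, and $P(\tau)-Q(\tau)\leq P(t)-Q(t)$ for some $\tau>t$.
\end{enumerate}
\end{corollary}

\begin{proof}
If $T$ were positive, its process would be admissible. Case (a) contradicts
Theorem~\ref{motion}(i). In case (b), the pair $(Q,P)$ is a jump, which contradicts
Theorem~\ref{motion}(ii).
\end{proof}

\begin{remark}
The tableau with rows $(1,2)$ and $(3,4)$ falls under (a). It corresponds to the
$\mathfrak{sl}_4$-module $L(s_1s_3)$, the counterexample of \cite{MS2}. The test
does not detect all negative cases. For example, it does not apply to the
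$\mathfrak{sl}_5$-module $L(s_2s_3s_2)$, which is negative by \cite{KM}.
\end{remark}

\subsection{Kostant's problem for rectangles and for two rows}\label{s4.2}

In our convention, the fully commutative elements treated in \cite{MMM} have
tableaux with at most two columns. The next result covers the transposed shapes, as
well as all rectangles.

\begin{corollary}\label{rectangle}
Suppose that the tableau of $L(w)$, $w\in S_n$, is rectangular or has at most two
rows. Then Kostant's problem has the positive answer for $L(w)$ if and only if the
left cell of $w$ contains an element of the form $w'_0w_0$. In particular, each
two-sided cell of rectangular shape contains exactly one positive left cell.
\end{corollary}

\begin{proof}
Sufficiency follows from \cite[Theorem~4.4]{GJ} and left cell invariance.
Conversely, let $T$ be a positive standard tableau of such a shape. Assume that
some particle moves, pauses and then moves again. Let the first such resumption be
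that of $P$, in step $t+1$, and let $Q$ be the particle moving in step $t$. Then $Q$
left position $0$ after $P$ had paused.

By Theorem~\ref{motion}(i), we have $Q(t)\neq P(t)$. If $Q(t)>P(t)$, the same
statement gives $Q(n)>P(n)\geq2$. If $Q(t)<P(t)$, then Theorem~\ref{motion}(ii)
gives $P(n)\geq Q(n)+2\geq3$. In both cases $T$ has at least three rows and two
non-empty columns of different lengths, a contradiction.

So each particle makes all its moves consecutively. Let $m_1,m_2,\dots$ be the
lengths of these runs. Then $T$ is the insertion tableau of the word
\begin{displaymath}
(m_1,\dots,1,\ m_1+m_2,\dots,m_1+1,\ \dots),
\end{displaymath}
which corresponds to $w'_0w_0$ for $W'=S_{m_1}\times S_{m_2}\times\cdots$. For a
rectangle, every $m_i$ equals its height.
\end{proof}

\end{document}
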